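\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ctr}{ctr}

\begin{document}

\title{Hyperfinite traces and tracial rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N.~Brown showed that the known necessary conditions for tracial rank zero are not sufficient, using an algebra with a unique trace whose GNS factor is not hyperfinite. We show that they remain insufficient when this factor is hyperfinite. We then identify the missing condition, for an arbitrary trace simplex: a unital separable simple C$^*$-algebra has tracial rank zero if and only if it has real rank zero and comparison, and its extreme traces are uniformly locally finite dimensional. For exact algebras it is enough that these traces be quasidiagonal.
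\end{abstract}

\maketitle

\section{Introduction}

A unital simple C$^*$-algebra $A$ has \emph{tracial rank zero} \cite{lin:TAF,lin:TR} if, for every finite set $F\subset A$, every $\e>0$ and every nonzero $a\in A_+$, there is a finite dimensional subalgebra $B\subset A$, with unit $p$, such that $\|[x,p]\|<\e$ and $\dist(pxp,B)<\e$ for $x\in F$, and $1-p$ is equivalent to a projection in $\overline{aAa}$. Lin's classification theorem \cite{lin:classify} made it important to recognize these algebras by abstract properties. In the separable case the following are necessary (see the introduction of \cite{brown} for references):
\begin{enumerate}
\item[$\bullet$] real rank zero, stable rank one and quasidiagonality;
\item[$\bullet$] Riesz interpolation;
\item[$\bullet$] \emph{comparison}: the set $T(A)$ of tracial states is nonempty, and projections $p,q\in A$ with $\tau(p)<\tau(q)$ for all $\tau\in T(A)$ satisfy $p\precsim q$;
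\item[$\bullet$] a dense increasing union of residually finite dimensional (RFD) subalgebras;
\item[$\bullet$] hyperfiniteness of $\pi_\tau(A)''$ for every $\tau\in T(A)$.
\end{enumerate}

Brown \cite{brown} constructed an algebra with a unique trace which has the first four properties but not the fifth. An exact example with many traces had appeared in \cite[Theorem 6.2.4]{memoir}. In both cases it is a GNS representation that rules out tracial rank zero. Brown asked whether the first four properties suffice for exact algebras with a unique trace, where the fifth is automatic. Matui and Sato \cite{MS} proved this for nuclear algebras. The exact case follows from a recent theorem of Moradi and Amini \cite{MA}, recalled below. Ozawa \cite{ozawa} has shown that the hyperfinite II$_1$-factor is not quasidiagonal, but the subalgebras which witness this are excluded by the first item on the list. So one might hope that the five properties together characterize tracial rank zero. They do not.

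\begin{thm}\label{thm:example}
There is a unital, separable, simple C$^*$-algebra $A$ with a dense increasing union of RFD subalgebras, real rank zero, stable rank one, comparison, Riesz interpolation, and a unique trace $\tau$ whose GNS representation generates the \emph{hyperfinite} II$_1$-factor, such that $A$ does not have tracial rank zero.

In fact, for every $\eta>0$ there are a finite set $F\subset A$ and $\e>0$ with the following property. If $M$ is a tracial von Neumann algebra containing $A$ unitally, and $B\subset M$ is an exact C$^*$-subalgebra with unit $p$ such that $\dist(xp,B)<\e$ for all $x\in F$, then $p$ has trace less than $\eta$.
\end{thm}

Thus $A$ has infinite tracial rank, and it admits no unital embedding into a simple algebra of tracial rank zero.

To say what is missing from the list, we recall two definitions from \cite[Chapter 3]{memoir}. A trace $\tau$ is \emph{quasidiagonal} if there are u.c.p.\ maps $\theta_n\colon A\to M_{k_n}$, asymptotically multiplicative in norm, with $\tr\circ\theta_n\to\tau$ pointwise. It is \emph{uniformly locally finite dimensional} if, moreover, $\|\tr\circ\theta_n-\tau\|\to0$ and the distance from each $a\in A$ to the multiplicative domain of $\theta_n$ tends to zero.

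\begin{thm}\label{thm:char}
For a unital, separable, simple, infinite dimensional C$^*$-algebra $A$, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ has tracial rank zero;
\item[(ii)] $A$ has real rank zero and comparison, and every trace is uniformly locally finite dimensional;
\item[(iii)] $A$ has real rank zero and comparison, and every extreme trace is uniformly locally finite dimensional.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:exact}
A unital, separable, simple, infinite dimensional, exact C$^*$-algebra has tracial rank zero if and only if it has real rank zero and comparison, and its extreme traces are quasidiagonal.
\end{thm}

Theorem \ref{thm:example} shows that exactness cannot be replaced by hyperfiniteness in Theorem \ref{thm:exact}, even for a unique trace.

Criteria like Theorem \ref{thm:char} were obtained by Brown \cite[Section 4.5]{memoir} and Lin \cite{lin:traces} for algebras with few (at most countably many) extreme traces. Moradi and Amini \cite[Section 5]{MA} proved that a faithful, factorial, quasidiagonal trace on a separable unital exact algebra is uniformly locally finite dimensional.\footnote{One version of \cite{MA} states this for all quasidiagonal traces on a class of locally reflexive algebras. We rely on neither statement.} With Brown's criterion this gives Theorem \ref{thm:exact} for a unique trace. For nuclear $\mathcal{Z}$-stable algebras, Theorem \ref{thm:exact} follows from \cite{CETWW} and \cite{winter}. What is new in Theorems \ref{thm:char} and \ref{thm:exact} is that they assume neither nuclearity, nor $\mathcal Z$-stability, nor anything about the trace simplex.

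Faithful amenable traces on separable exact algebras satisfying the UCT are quasidiagonal \cite{gabe}. So under the UCT one may write ``amenable'' for ``quasidiagonal'' in Theorem \ref{thm:exact}. We have not been able to decide whether this is possible without the UCT. Lin \cite{lin:ETR} has announced that it is for nuclear $\mathcal Z$-stable algebras; we do not use that result.

The example is presented in the same order as Brown's, and the inductive system is his, which goes back in turn to Dadarlat \cite{dadarlat}. Section \ref{sec:properties} lists what we require of the initial algebra, Section \ref{sec:works} deduces Theorem \ref{thm:example}, and Section \ref{sec:details} builds the initial algebra. That last step uses an idea of Wassermann \cite{wassermann} and Ozawa \cite{ozawa}: summable levels, joined by a shift, are labelled by representations with a uniform spectral gap and detected by their identity vectors (see also \cite{moradi}). In our setting finite dimensional representations exist in abundance, and the point is to bound the trace which they can occupy. Sections \ref{sec:missing} and \ref{sec:exact}, which are independent of the example, prove Theorems \ref{thm:char} and \ref{thm:exact}.

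\section{The example: what is required}
\label{sec:properties}

\subsection*{Data and notation}
Traces are tracial states unless we say otherwise, $\tr$ is the trace of a matrix algebra, and $\otimes$ is the minimal tensor product. A \emph{tracial von Neumann algebra} is one equipped with a faithful normal trace.

We need a separable unital subalgebra $E\subset\prod_{N\geq0}M_{k_N}$ containing $\bigoplus M_{k_N}$. Write $1_N\in E$ for the unit of the $N$th summand. The requirements are as follows.
\begin{enumerate}
\item $E$ has an AF ideal $I\supset\bigoplus M_{k_N}$ such that $I/\bigoplus M_{k_N}$ is the closure of an increasing union of full matrix algebras.
\item $I$ has an increasing approximate unit of projections $(Z_m)_{m\ge0}$ such that $1-Z_m$ dominates two orthogonal projections, each equivalent in $E$ to $1-Z_{m+1}$.
\item There is a finite set $F_0\subset E$ such that for every $\eta>0$ there is $\e>0$ with this property. If $\pi$ is a unital $*$-homomorphism from $E$ to a tracial von Neumann algebra $(M,\tau)$, and $B\subset M$ is an exact C$^*$-subalgebra with unit $p$ such that $\dist(\pi(x)p,B)<\e$ for $x\in F_0$, then
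\[
\tau(p)\leq\sum_N\tau(\pi(1_N))+\eta .
\]
\end{enumerate}

\subsection*{The inductive system}
Let $E_n=(1-1_0-\dots-1_{n-1})E$, so that $E_0=E$ and $E_n=M_{k_n}\oplus E_{n+1}$. Put $m_n=2^{n+2}$ and $l_n=m_nk_n$. Define unital injections
\[
\psi_n\colon E_n\to M_{l_n}\otimes E_{n+1},\qquad \psi_n(b,y)=\diag(b\otimes1_{E_{n+1}},y,\dots,y),
\]
where $y$ is repeated $(m_n-1)k_n$ times. Let $A_\infty$ be the inductive limit of the algebras
\[
A_n=M_{l_0}\otimes\dots\otimes M_{l_{n-1}}\otimes E_n
\]
under the maps $\id\otimes\psi_n$. Our example is $A=A_\infty\otimes\Q$, where $\Q$ is the universal UHF algebra.

\section{Why the requirements suffice}
\label{sec:works}

The algebra $A$ is unital and separable. It is the closure of the increasing union of the RFD algebras $A_n\otimes M_{n!}$, and hence is quasidiagonal.

\subsection*{Simplicity}
A nonzero ideal of $A_\infty$ contains a nonzero element of some $A_n$. This element has a nonzero $N$th coordinate for some $N\geq n$, and so does its image in $A_N$. The ideal therefore contains $1\otimes1_N\in A_N$. The image of that projection in $A_{N+1}$ lies in the unital matrix subalgebra $M_{l_0}\otimes\dots\otimes M_{l_N}\otimes1$, so the ideal contains $1$. Thus $A_\infty$ and $A$ are simple.

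\subsection*{Unique trace and hyperfinite GNS representation}
Since $E$ is not exact, we have to keep track of quasitraces.

\begin{lem}\label{lem:quasi}
Every normalized $2$-quasitrace $\sigma$ on $M_k\otimes E_n$ is a trace. It is determined by the numbers $\sigma(1\otimes1_N)$, $N\geq n$, and it generates a hyperfinite von Neumann algebra.
\end{lem}

\begin{proof}
We write $I$ and $Z_m$ also for the corresponding ideal and projections of $M_k\otimes E_n$. By (2), $\sigma(1-Z_m)\leq2^{-m}$. A $2$-quasitrace is monotone and norm continuous \cite{BH}, and satisfies $\sigma(a+b)^{1/2}\leq\sigma(a)^{1/2}+\sigma(b)^{1/2}$ for $a,b\geq0$ \cite[Lemma 3.5]{haagerup}. Writing a positive $x$ as $x^{1/2}Z_mx^{1/2}+x^{1/2}(1-Z_m)x^{1/2}$, we get
\[
\sigma(Z_mxZ_m)^{1/2}\leq\sigma(x)^{1/2}\leq\sigma(Z_mxZ_m)^{1/2}+(2^{-m}\|x\|)^{1/2}.
\]
So $\sigma(x)=\lim_m\sigma(Z_mxZ_m)$. As $\sigma$ is linear on the AF algebra $I$, it is linear everywhere. Also $\pi_\sigma(Z_m)\to1$ strongly, so $\pi_\sigma(I)$ is weakly dense and the von Neumann algebra is hyperfinite.

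Finally, $\sigma$ is the sum of the functionals $\sigma((1\otimes1_N)\,\cdot\,)$, which are determined by their norms, and a positive tracial functional $\sigma'$ vanishing on the matrix summands. The latter is determined by its restriction to $I$, which has norm $1-\sum_N\sigma(1\otimes1_N)$. By (1) there is at most one such restriction of a given norm.
\end{proof}

\begin{prop}\label{prop:trace}
$A$ has exactly one normalized $2$-quasitrace. It is a trace $\tau$, and $\pi_\tau(A)''$ is the hyperfinite II$_1$-factor. The restriction $\tau_n$ of $\tau$ to $1\otimes E_n\subset A_n$ satisfies $\sum_{N\geq n}\tau_n(1_N)\leq2^{-n-1}$.
\end{prop}

\begin{proof}
Being unital and quasidiagonal, $A$ has a trace. By Lemma \ref{lem:quasi} and continuity, any normalized $2$-quasitrace $\tau$ on $A$ is a trace. The definition of $\psi_n$ gives $\tau_n(b,y)=m_n^{-1}\tr(b)+(1-m_n^{-1})\tau_{n+1}(y)$, whence
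\[
\tau_n(1_N)=m_N^{-1}\prod_{n\leq j<N}(1-m_j^{-1})\qquad(N\geq n).
\]
This proves the estimate and, by the lemma, uniqueness. So $\pi_\tau(A)''$ is a II$_1$-factor. It is generated by an increasing sequence of hyperfinite subalgebras, so it is hyperfinite.
\end{proof}

\subsection*{Stable rank, real rank, comparison and the Riesz property}
R{\o}rdam \cite{rordam1,rordam2} proved that if the tensor product of a unital simple C$^*$-algebra with a UHF algebra is stably finite, then it has stable rank one and strict comparison with respect to quasitraces. He also proved that it has real rank zero if $K_0$ has dense image in the continuous affine functions on the quasitraces. By Proposition \ref{prop:trace}, $A$ therefore has stable rank one, comparison and real rank zero. Riesz interpolation follows from real rank zero and stable rank one \cite{zhang:riesz}.

\subsection*{Failure of tracial rank zero}
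Given $\eta>0$, choose $n$ with $2^{-n-1}<\eta/2$, and let $\pi$ be the composition $E\to E_n\to1\otimes E_n\subset A$. Take $F=\pi(F_0)$, and let $\e$ be given by (3) for $\eta/2$. The trace of any tracial von Neumann algebra containing $A$ unitally restricts to $\tau$. By (3) and Proposition \ref{prop:trace}, a projection $p$ as in Theorem \ref{thm:example} has trace at most $2^{-n-1}+\eta/2<\eta$. Tracial rank zero would provide such projections with trace close to $1$. This proves Theorem \ref{thm:example}, given the data.

\begin{rem}
By Arveson's theorem, a finite dimensional representation of $A_n\otimes M_{n!}$ extends to a u.c.p.\ map $\theta_n$ on $A$ whose multiplicative domain contains $A_n\otimes M_{n!}$. Uniqueness of the trace forces $\tr\circ\theta_n\to\tau$ pointwise. So $\tau$ is locally finite dimensional in the sense of \cite{memoir}. Hence the word ``uniformly'' cannot be dropped from Theorem \ref{thm:char}, even if hyperfiniteness is assumed.
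\end{rem}

\section{How to meet the requirements}
\label{sec:details}

\subsection*{Expanders}
Quantum expanders exist in all dimensions \cite{hastings,pisier}. In particular there are $d\in\mathbb N$, $0<\gamma\leq1$ and unitaries $u_{1,n},\dots,u_{d,n}\in M_{2^n}$, for $n\geq0$, such that
\begin{equation}\label{eq:expander}
\sum_i\|[u_{i,n},\xi]\|_{\HS}^2\geq4\gamma^2\|\xi-\tr(\xi)1\|_{\HS}^2\qquad(\xi\in M_{2^n}).
\end{equation}
(For finitely many small $n$, take any unitaries which generate $M_{2^n}$ and decrease $\gamma$.)

\begin{lem}\label{lem:gap}
If $m\neq n$ and $\xi$ is a $2^m\times2^n$ matrix, then
\[
\sum_i\|u_{i,m}\xi-\xi u_{i,n}\|_{\HS}^2\geq\gamma^2\|\xi\|_{\HS}^2 .
\]
\end{lem}

\begin{proof}
Since $\|u_{i,m}\xi-\xi u_{i,n}\|_{\HS}=\|u_{i,n}\xi^*-\xi^*u_{i,m}\|_{\HS}$, we may assume $m<n$. Then $|\xi|\in M_{2^n}$ has rank at most $2^{n-1}$. By Cauchy--Schwarz, $\|\,|\xi|-\tr(|\xi|)1\|_{\HS}^2\geq\frac12\|\xi\|_{\HS}^2$. The inequality $\|\,|a|-|b|\,\|_{\HS}^2\leq2\|a-b\|_{\HS}^2$ of \cite{AY} gives
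\[
\|[u_{i,n},|\xi|]\|_{\HS}^2\leq2\|u_{i,m}\xi-\xi u_{i,n}\|_{\HS}^2 .
\]
Now apply \eqref{eq:expander} to $|\xi|$.
\end{proof}

Identify $\C^{2^m}\otimes\C^{2^n}$ with the $2^m\times2^n$ matrices. Let $w_{i,n}$ be the transpose of $u_{i,n}$, so that $u_{i,m}\otimes1-1\otimes w_{i,n}$ is the map $\xi\mapsto u_{i,m}\xi-\xi u_{i,n}$. Let $\Omega_n\in M_{2^n}\otimes M_{2^n}$ be the rank one projection onto the multiples of the identity matrix. Then $\Omega_n(x\otimes1)\Omega_n=\tr(x)\Omega_n$.

\subsection*{Defining $E$}
For $N\geq0$ let
\[
H_N=\bigoplus_{n=0}^N\ell^2(\{0,1\}^{N-n})\otimes(\C^2)^{\otimes N},\qquad k_N=\dim H_N=(2^{N+1}-1)2^N .
\]
We call the $n$th summand \emph{level $n$}. The binary words form a tree of depth $N$, with its leaves at level $0$ and its root at level $N$. Define elements of $\prod_NB(H_N)$ by their action on each $H_N$:
\begin{enumerate}
\item[$\bullet$] $z_n$ projects onto level $n$ (and is zero if $n>N$), and $r$ projects onto level $N$.
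\item[$\bullet$] For $j=0,1$, the operator $s_j$ vanishes on level $0$, and maps level $n+1$ to level $n$ by $\delta_\alpha\otimes\xi\mapsto\delta_{\alpha j}\otimes\xi$.
\item[$\bullet$] For $x\in M_{2^n}$, the operator $\iota_n(x)$ acts on level $n$ as $x$ in the first $n$ copies of $\C^2$, and vanishes on the other levels.
\item[$\bullet$] $u_i$ acts on level $n$ as $\iota_n(u_{i,n})$.
\item[$\bullet$] $v_1$ and $v_2$ act on level $n\geq1$ as the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in the $n$th copy of $\C^2$, and as the identity on level $0$.
\end{enumerate}
Note that $\iota_n(1)=z_n$, that $r$ commutes with the range of $\iota_n$, and that
\begin{equation}\label{eq:relations}
s_j^*s_k=\delta_{jk}(1-z_0),\quad s_0s_0^*+s_1s_1^*=1-r,\quad s_j\iota_{n+1}(x\otimes1)=\iota_n(x)s_j .
\end{equation}

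Put $Z_m=z_0+\dots+z_m$. For $N\geq m$, splitting off the first $N-m$ letters and the last $N-m$ copies of $\C^2$ gives
\[
Z_mH_N=\ell^2(\{0,1\}^{N-m})\otimes H_m\otimes(\C^2)^{\otimes(N-m)}.
\]
Let $D_m$ consist of the sequences $(x_N)$ such that, for all $N\geq m$, the operator $x_N$ is $1\otimes x_m\otimes1$ on $Z_mH_N$ and zero on the complement. Then $D_m\cong\bigoplus_{N\leq m}B(H_N)$ has unit $Z_m$ and contains the range of $\iota_m$, and $D_m\subset D_{m+1}$. Let $I=\overline{\bigcup D_m}$. It contains $\bigoplus B(H_N)$, and the image of $D_m$ modulo this ideal is a full matrix algebra.

Let $F_0$ consist of $s_0,s_1,u_1,\dots,u_d,v_1,v_2$ and their adjoints, and set
\[
E=C^*(1,I,F_0).
\]
For $x\in F_0$ both $xZ_m$ and $Z_mx$ lie in $D_{m+1}$, so $I$ is an ideal of $E$. This gives (1). By \eqref{eq:relations}, the projections $s_j(1-Z_{m+1})s_j^*$, $j=0,1$, are orthogonal, lie under $1-Z_m$, and are equivalent to $1-Z_{m+1}$. This gives (2).

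\subsection*{Verifying (3)}
The idea is that $p$ must miss all sufficiently high levels, and that its share of a level can exceed its share of the next one only by the weight of the roots.

\begin{prop}
Let $0<\delta\leq1/10$ and $\e=\gamma\delta/\sqrt d$. If $\pi$, $(M,\tau)$, $B$ and $p$ are as in (3) for this $\e$, then $\tau(p)\leq\sum_N\tau(\pi(1_N))+2\delta^2$.
\end{prop}

\begin{proof}
We suppress $\pi$ from the notation. As $F_0$ is self-adjoint, $\|[x,p]\|<\e$ for $x\in F_0$. Put $P_n=(\iota_n\otimes\id)(\Omega_n)\in E\otimes M_{2^n}$, and let $T_n$ be the column $(u_i\otimes1-1\otimes w_{i,n})_{i=1}^d$ over the same algebra. Applying \eqref{eq:expander} on level $n$ and Lemma \ref{lem:gap} on the other levels, we get
\begin{equation}\label{eq:T}
T_nP_n=0,\qquad T_n^*T_n\geq\gamma^2(1-P_n).
\end{equation}
These relations pass to $M\otimes M_{2^n}$. Write $\tilde p=p\otimes1$. The first relation gives
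\begin{equation}\label{eq:Tp}
\|T_n\tilde pP_n\|=\big\|\big(([u_i,p]\otimes1)P_n\big)_i\big\|\leq\sqrt d\,\e=\gamma\delta .
\end{equation}
For $y\in M$ let
\[
\Phi_n(y)=\int_{U(2^n)}\iota_n(v)\,y\,\iota_n(v)^*\,dv,
\]
and put $h_n=\Phi_n(p)$. Decompose $z_nMz_n$ as the tensor product of $\iota_n(M_{2^n})$ and its relative commutant. This shows that $P_n\tilde pP_n=(h_n\otimes1)P_n$, and that $x\mapsto(x\otimes1)P_n$ is an injective $*$-homomorphism on the relative commutant.

\emph{Step 1: $h_n$ is close to a projection.} By \eqref{eq:T} and \eqref{eq:Tp}, $\|(1-P_n)\tilde pP_n\|\leq\delta$. Hence
\[
\|h_n-h_n^2\|=\|P_n\tilde p(1-P_n)\tilde pP_n\|\leq\delta^2 .
\]
So the spectral projection $q_n=\chi_{(1/2,1]}(h_n)\leq z_n$ satisfies $\|h_n-q_n\|\leq2\delta^2$.

\emph{Step 2: $q_n=0$ for large $n$.} Let $D=\prod M_{2^n}/\bigoplus M_{2^n}$, let $w_i\in D$ be the class of $(w_{i,n})_n$, and let $T$ be the column $(u_i\otimes1-1\otimes w_i)_i$. For each fixed $m$, Lemma \ref{lem:gap} shows that the column $(u_{i,m}\otimes1-1\otimes w_i)_i$ over $M_{2^m}\otimes D$ is bounded below by $\gamma$. The representations $u_i\mapsto u_{i,m}$ form a faithful family for the subalgebra of $E$ generated by the $u_i$. Therefore $T^*T\geq\gamma^2$ in $E\otimes D$, and hence in $M\otimes D$.

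Choose $b_i\in B$ with $\|u_ip-b_i\|<\e$. The column $S=(b_i\otimes1-p\otimes w_i)_i$ over $B\otimes D$ is within $\gamma\delta$ of $T(p\otimes1)$, so
\[
S^*S\geq\gamma^2(1-\delta)^2(p\otimes1).
\]
Because $B$ is exact, $B\otimes D=(B\otimes\prod M_{2^n})/(B\otimes\bigoplus M_{2^n})$. Consequently, for all large $n$, the column $S_n=(b_i\otimes1-p\otimes w_{i,n})_i$ satisfies $S_n^*S_n\geq\gamma^2(1-2\delta)^2\tilde p$. Since $\|S_n-T_n\tilde p\|\leq\gamma\delta$, we obtain from \eqref{eq:Tp}
\[
\gamma(1-3\delta)\|\tilde pP_n\|\leq\|T_n\tilde pP_n\|\leq\gamma\delta .
\]
Thus $\|h_n\|=\|\tilde pP_n\|^2\leq1/49$, and $q_n=0$.

\emph{Step 3: $\tau(q_n)\leq2\tau(q_{n+1})+\tau(rz_n)$ for all $n$.} Define contractions on $M$ by
\begin{gather*}
\Theta(y)=s_0ys_0^*+s_1ys_1^*,\qquad \Psi(y)=\tfrac14\sum_{g\in\{1,v_1,v_2,v_1v_2\}}gyg^*,\\
\Phi_n'(y)=\int_{U(2^n)}\iota_{n+1}(v\otimes1)\,y\,\iota_{n+1}(v\otimes1)^*\,dv .
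\end{gather*}
We have $\Phi_{n+1}=\Phi_n'\circ\Psi$ and $\|\Psi(p)-p\|\leq\e$, so $\|h_{n+1}-\Phi_n'(p)\|\leq\e$. By \eqref{eq:relations}, $\Theta\circ\Phi_n'=\Phi_n\circ\Theta$ and
\[
\|\Theta(p)-(1-r)p(1-r)\|=\Big\|(1-r)\sum_j[s_j,p]s_j^*\Big\|\leq2\e .
\]
It follows that $\|\Theta(h_{n+1})-(1-r)h_n(1-r)\|\leq3\e$. By Step 1,
\[
\|\Theta(q_{n+1})-(1-r)q_n(1-r)\|\leq3\e+4\delta^2<\tfrac12 .
\]
Here $\Theta(q_{n+1})$ is a projection of trace $2\tau(q_{n+1})$. The projection $f=q_n\wedge(1-r)$ satisfies $f\Theta(q_{n+1})f\geq\frac12f$, so $f\precsim\Theta(q_{n+1})$. Both $q_n$ and $z_n(1-r)$ lie under $z_n$, so $\tau(f)\geq\tau(q_n)-\tau(rz_n)$. This proves the claim.

\emph{Conclusion.} Steps 2 and 3 give $\tau(q_n)\leq\sum_{N\geq n}2^{N-n}\tau(rz_N)$, by downward induction on $n$. The projection $rz_N$ belongs to the summand $B(H_N)$, where it has normalized trace $1/(2^{N+1}-1)$. Therefore
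\[
\sum_n\tau(q_n)\leq\sum_N(2^{N+1}-1)\tau(rz_N)=\sum_N\tau(1_N).
\]
Finally, $\sum\tau(z_n)=1$ by (2), and $h_n\leq q_n+2\delta^2z_n$. So
\[
\tau(p)=\sum_n\tau(z_npz_n)=\sum_n\tau(h_n)\leq\sum_n\tau(q_n)+2\delta^2 .\qedhere
\]
\end{proof}

The data exist, and Theorem \ref{thm:example} is proved.

\section{What is missing from the list}
\label{sec:missing}

From now on $A$ is any unital, separable, simple, infinite dimensional C$^*$-algebra with $T(A)\neq\emptyset$, and $F$ denotes a finite self-adjoint subset of $A$. For $\tau\in T(A)$ we regard $A$ as a subalgebra of $M_\tau=\pi_\tau(A)''$, and write $\|x\|_{2,\tau}=\tau(x^*x)^{1/2}$.

\subsection*{Blocks}
Let $M$ be $A$ or some $M_\tau$. An \emph{$(F,\e)$-block} in $M$ is a finite dimensional subalgebra $B\subset M$, with unit $p$, such that $\dist(xp,B)<\e$ for $x\in F$. This implies $\|[x,p]\|<\e$ and $\dist(pxp,B)<\e$. Conversely, those two inequalities make $B$ an $(F,2\e)$-block. We say that $\tau$ \emph{has large blocks} if for all $F$ and $\e$ there is an $(F,\e)$-block in $M_\tau$ with $\tau(p)>1-\e$.

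\begin{lem}\label{lem:lfd}
A uniformly locally finite dimensional trace has large blocks. If $A$ has tracial rank zero, then every trace is uniformly locally finite dimensional.
\end{lem}

\begin{proof}
Let $\theta\colon A\to M_k$ be u.c.p., with multiplicative domain $C$, such that $\|\tr\circ\theta-\tau\|<\e$ and $\dist(x,C)<\e$ for $x\in F$. Let $z\in C^{**}\subset A^{**}$ be the central support of the representation $\theta|_C$. Then $zC$ is finite dimensional and $\theta^{**}(z)=1$, so $\tau(z)>1-\e$. The image of $zC$ in $M_\tau$ is an $(F,\e)$-block.

If $A$ has tracial rank zero, it contains an $(F,\e)$-block $B$ with $\tau(p)>1-\e$. Let $\Phi\colon pAp\to B$ be the $\tau$-preserving conditional expectation. Choose a unital representation $\rho\colon B\to M_k$ with $\|\tr\circ\rho-\tau(p)^{-1}\tau|_B\|<\e$, and put $\theta(a)=\rho(\Phi(pap))$. Then $\|\tr\circ\theta-\tau\|<3\e$. The multiplicative domain of $\theta$ contains $B+(1-p)A(1-p)$, which comes within $2\e$ of each $x\in F$.
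\end{proof}

The work lies in the following statement.

\begin{prop}\label{prop:main}
Suppose that $A$ has real rank zero and that every extreme trace has large blocks. Then for all $F$ and $\e$ there is an $(F,\e)$-block in $A$ whose unit $p$ satisfies $\tau(p)>1-\e$ for all $\tau\in T(A)$. If $A$ also has comparison, then it has tracial rank zero.
\end{prop}

Algebras of tracial rank zero have real rank zero \cite[Theorem 3.4]{lin:TAF} and comparison \cite[Theorem 6.8]{lin:TR}. So Theorem \ref{thm:char} follows from Lemma \ref{lem:lfd} and Proposition \ref{prop:main}. \emph{For the rest of this section we assume that $A$ has real rank zero and that its extreme traces have large blocks.}

We use three standard facts.
\begin{enumerate}
\item[(a)] A c.p.c.\ order zero map $\p\colon D\to C$, with $D$ finite dimensional, has the form $\p(b)=\p(1)\pi(b)$ for a $*$-homomorphism $\pi\colon D\to C^{**}$ commuting with $\p(1)$. Such maps lift through quotients \cite{WZ,loring}.
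\item[(b)] Fix a free ultrafilter $\omega$. Let $C_\omega$ be the norm ultrapower of a unital C$^*$-algebra $C$. For a nonempty set $X\subset T(C)$, let $J_X\subset C_\omega$ be the ideal defined by $\lim_\omega\sup_{\tau\in X}\|c_n\|_{2,\tau}=0$. For every separable C$^*$-subalgebra $S\subset C_\omega$ there is a positive contraction $c\in J_X\cap S'$ with $cy=y$ for all $y\in J_X\cap S$. Consequently $C_\omega\cap S'$ maps onto the relative commutant of the image of $S$ in $C_\omega/J_X$ \cite[Section 4]{KR}.
\item[(c)] Let $\mathcal S\subset A$ be a set of self-adjoint elements such that for each $\tau\in T(A)$ some $a\in\mathcal S$ has $\tau(a)<\e$. Then there are $a_1,\dots,a_m\in\mathcal S$, not necessarily distinct, with $\frac1m\sum\tau(a_i)<\e$ for all $\tau$. (Otherwise Hahn--Banach, applied in $C_{\mathbb R}(T(A))$, gives a probability measure whose barycenter is at least $\e$ on $\mathcal S$.)
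\end{enumerate}

\subsection*{From extreme traces to all traces}
A \emph{soft $(F,\e)$-block} in $M$ is a c.p.c.\ order zero map $\p\colon D\to M$, with $D$ finite dimensional, for which there are $b_x\in D$ with
\[
\|x\p(1)-\p(b_x)\|<\e\qquad(x\in F).
\]
The inclusion map of a block is a soft block. The next lemma uses a familiar way of discretizing order zero maps (cf.\ \cite{winter}).

\begin{lem}\label{lem:hard}
Let $\p$ be a soft $(F,\e)$-block in $A$ and let $\delta>0$. There is an $(F,2\e)$-block in $A$ whose unit $p$ satisfies $\tau(1-p)\leq2\tau(1-\p(1))+\delta$ for all $\tau\in T(A)$.
\end{lem}

\begin{proof}
Let $h=\p(1)$, let $\pi$ be as in (a), and let $e^s_{ij}$ be matrix units for $D$. Approximate $\p(e^s_{11})$ by a positive contraction $a_s$ with finite spectrum in the hereditary subalgebra that it generates. Then
\[
h'=\sum_{s,i}\pi(e^s_{i1})a_s\pi(e^s_{1i})\in A
\]
has finite spectrum, commutes with $\pi(D)$, and is as close to $h$ as we like. Put $p=\chi_{[1/2,1]}(h')$ and $B=\pi(D)p\subset A$. For $h'$ close enough to $h$,
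\[
\|xp-\pi(b_x)p\|\leq2\|(x-\pi(b_x))h'\|<2\e\qquad(x\in F).
\]
The trace estimate follows from $1-p\leq2(1-h')$.
\end{proof}

\begin{lem}\label{lem:lift}
Let $\p\colon D\to M_\tau$ be a soft $(F,\e)$-block and let $\delta>0$. There is a soft $(F,\e)$-block $\psi\colon D\to A$ with $\tau(\psi(1))>\tau(\p(1))-\delta$.
\end{lem}

\begin{proof}
By Kaplansky's density theorem, $A_\omega/J_{\{\tau\}}$ is the tracial ultrapower of $M_\tau$. Lift $\p$ to a c.p.c.\ order zero map $\tilde\p\colon D\to A_\omega$, and take $c$ from (b) for $S=C^*(A,\tilde\p(D))$. For $y\in S$, the norm of $(1-c)y$ is at most the norm of $y$ modulo $J_{\{\tau\}}$. So the order zero lift $\psi=(1-c)\tilde\p$ satisfies $\|x\psi(1)-\psi(b_x)\|<\e$ for $x\in F$. Represent $\psi$ by c.p.c.\ order zero maps $\psi_n\colon D\to A$. Then $\psi_n$ works for $\omega$-almost all $n$.
\end{proof}

\begin{lem}\label{lem:all}
Fix $F$ and $\e$. For $\tau\in T(A)$, let $f(\tau)$ be the supremum of $\tau(\p(1))$ over the soft $(F,\e)$-blocks $\p$ in $A$. Then $f\equiv1$.
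\end{lem}

\begin{proof}
The function $f$ is lower semicontinuous, and it equals $1$ at extreme points by Lemma \ref{lem:lift}. By Bauer's minimum principle it suffices to show that $f$ is concave.

Let $\tau=\lambda\tau_1+(1-\lambda)\tau_2$ with $0<\lambda<1$, and let $\p_1,\p_2$ be soft $(F,\e)$-blocks in $A$. Each $\tau_i$ extends to a normal trace on $M_\tau$, which factors through the center valued trace $\ctr$. Let $z$ be the spectral projection of $\ctr(\p_1(1)-\p_2(1))$ for $[0,\infty)$. Then $\p=z\p_1\oplus(1-z)\p_2$ is a soft $(F,\e)$-block in $M_\tau$, and $\ctr(\p(1))\geq\ctr(\p_i(1))$ for $i=1,2$. By Lemma \ref{lem:lift},
\[
f(\tau)\geq\tau(\p(1))\geq\lambda\tau_1(\p_1(1))+(1-\lambda)\tau_2(\p_2(1)).\qedhere
\]
\end{proof}

\subsection*{Central partitions of unity}
To combine the blocks belonging to different traces we need the uniform property $\Gamma$ of \cite{CETWW}. For nuclear algebras, its derivation from real rank zero is a recent theorem of OpenAI \cite{openai}; see also \cite{vaccaro,regular}. Proposition \ref{prop:gamma} is a variant of that theorem without nuclearity, and we include a direct proof.

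\begin{lem}\label{lem:indep}
Let $B\subset A$ be a finite dimensional subalgebra containing $1$, let $Y\subset A$ be finite, $0\leq\lambda\leq1$ and $\eta>0$. There is a projection $q\in A\cap B'$ with $|\tau(qy)-\lambda\tau(y)|<\eta$ for all $y\in Y$ and $\tau\in T(A)$.
\end{lem}

\begin{proof}
First let $B=\C1$. We may assume that $Y$ consists of self-adjoint contractions. For every $n$, each nonzero corner $pAp$ has a unital finite dimensional subalgebra whose simple summands all have size at least $n$ (see \cite{zhang:matricial} and \cite[Section 5]{PR}). So $p$ has a subprojection $p'$ with $|\tau(p')-\lambda\tau(p)|\leq\tau(p)/n$ for all $\tau$.

By real rank zero there are projections $p_j$ with sum $1$, and scalars $\mu_{j,y}\in[-1,1]$, such that
\[
\|p_jyp_j-\mu_{j,y}p_j\|<1/n\qquad(y\in Y).
\]
Indeed, treat the elements of $Y$ one at a time, refining the partition inside each corner; the estimates already obtained pass to subprojections. Put $q=\sum p_j'$. Then $\tau(qy)$ is within $1/n$ of $\sum\mu_{j,y}\tau(p_j')$, and $\tau(y)$ is within $1/n$ of $\sum\mu_{j,y}\tau(p_j)$. So $|\tau(qy)-\lambda\tau(y)|\leq3/n$.

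In general, let $e^s_{ij}$ be matrix units for $B$, and put $y_s=\sum_ie^s_{1i}ye^s_{i1}$. Apply the first case in $e^s_{11}Ae^s_{11}$ to the elements $y_s$, obtaining projections $q_s$. Put $q=\sum_{s,i}e^s_{i1}q_se^s_{1i}$. Then $q$ commutes with $B$, and we have $\tau(qy)=\sum_s\tau(q_sy_s)$ and $\tau(y)=\sum_s\tau(y_s)$.
\end{proof}

\begin{lem}\label{lem:small}
Let $Y\subset A$ be a finite set of contractions, $0<t\leq1$ and $\delta>0$. There is a positive contraction $g\in A$ such that, for all $y\in Y$ and $\tau\in T(A)$,
\[
\|[g,y]\|_{2,\tau}<2\delta,\quad|\tau(gy)-t\tau(y)|<t^{3/2}+\delta,\quad\tau(g-g^2)<t^{3/2}+\delta .
\]
\end{lem}

\begin{proof}
By Lemmas \ref{lem:all} and \ref{lem:hard}, for each $\tau$ the set $Y$ can be approximated in $\|\cdot\|_{2,\tau}$ by a unital finite dimensional subalgebra $B+\C(1-p)$ of $A$. So (c) gives unital finite dimensional subalgebras $B_1,\dots,B_m$ and elements $c_{i,y}\in y+B_i$ with
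\[
\frac1m\sum_i\sum_{y\in Y}\|c_{i,y}\|_{2,\tau}^2<\delta^2\qquad(\tau\in T(A)).
\]
Using Lemma \ref{lem:indep}, choose projections $q_i\in A\cap B_i'$ successively, so that $|\tau(q_iw)-\frac tm\tau(w)|<\eta$ for all $\tau$ whenever $w$ is one of
\[
1,\quad y,\quad c_{i,y}^*c_{i,y},\quad c_{i,y}c_{i,y}^*,\quad q_j,\quad[y,[q_j,y]^*]\qquad(y\in Y,\ j<i).
\]
Put $h=\sum q_i$. Below, $o(1)$ denotes a quantity which tends to $0$ with $\eta$, uniformly in $\tau$; the number $m$ stays fixed.

Since $[q_i,y]=[q_i,c_{i,y}]$,
\[
\|[q_i,y]\|_{2,\tau}^2\leq\tau(q_ic_{i,y}^*c_{i,y})+\tau(q_ic_{i,y}c_{i,y}^*)=\tfrac{2t}m\|c_{i,y}\|_{2,\tau}^2+o(1).
\]
For $j<i$ we have $\tau([q_j,y]^*[q_i,y])=\tau(q_i[y,[q_j,y]^*])=o(1)$, because traces vanish on commutators. Therefore $\|[h,y]\|_{2,\tau}^2\leq2\delta^2+o(1)$. We also have $\tau(hy)=t\tau(y)+o(1)$ and $\tau(h)=t+o(1)$.

Let $s\in M_\tau$ be the support projection of $h$. Then $\tau(s)\leq\sum\tau(q_i)=\tau(h)$, so
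\[
\|h-s\|_{2,\tau}^2\leq\tau(h^2)-\tau(h)=\sum_{i\neq j}\tau(q_iq_j)\leq t^2+o(1).
\]
By Cauchy--Schwarz, $\tau(|h-s|)\leq\tau(s)^{1/2}\|h-s\|_{2,\tau}\leq t^{3/2}+o(1)$.

Now let $g=\min(h,1)$. Both $h-g$ and $g-g^2$ lie between $0$ and $|h-s|$. Moreover $\|[g,y]\|_{2,\tau}\leq\|[h,y]\|_{2,\tau}$, because $\min(\cdot,1)$ is $1$-Lipschitz and left and right multiplication by $h$ commute on $L^2(M_\tau)$. So $g$ works when $\eta$ is small.
\end{proof}

Let $A^\omega=A_\omega/J_{T(A)}$. Let $T_\omega$ be the set of \emph{limit traces} $(a_n)\mapsto\lim_\omega\tau_n(a_n)$, where $\tau_n\in T(A)$. They descend to a faithful family on $A^\omega$.

\begin{prop}\label{prop:gamma}
For every $m$ there are orthogonal projections $c_1,\dots,c_m\in A^\omega\cap A'$ with $\tau(c_ia)=\tau(a)/m$ for all $a\in A$ and $\tau\in T_\omega$.
\end{prop}

\begin{proof}
Let $S\subset A^\omega$ be a separable unital C$^*$-subalgebra. Applying Lemma \ref{lem:small} in each coordinate, we find a positive contraction $g\in A^\omega\cap S'$ with
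\[
|\tau(gy)-t\tau(y)|\leq t^{3/2}\|y\|,\qquad\tau(g-g^2)\leq t^{3/2}\qquad(y\in S,\ \tau\in T_\omega).
\]
Given $0<\lambda<1$ and $n$, take $t=1-\lambda^{1/n}\leq|\log\lambda|/n$. Choose such elements $g_1,\dots,g_n$ successively, each time adjoining the previous ones to $S$. Put $c=\prod(1-g_j)$. For commuting positive contractions $a$ and $b$ we have $ab-(ab)^2\leq(a-a^2)+(b-b^2)$. So induction gives
\[
|\tau(cy)-\lambda\tau(y)|\leq nt^{3/2}\|y\|,\qquad\tau(c-c^2)\leq nt^{3/2}.
\]
As $n\to\infty$ we have $nt^{3/2}\to0$. A diagonal argument (the $\e$-test, \cite[Lemma 3.1]{KR}) now gives a projection $c\in A^\omega\cap S'$ with $\tau(cy)=\lambda\tau(y)$ for all $y\in S$ and $\tau\in T_\omega$. For $\lambda=1$ we can take $c=1$.

Having constructed $c_1,\dots,c_{i-1}$, apply this with $S=C^*(A,c_1,\dots,c_{i-1})$ and $\lambda=1/(m-i+1)$, and put $c_i=c(1-c_1-\dots-c_{i-1})$.
\end{proof}

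\subsection*{Combining the blocks}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:all} and (c), there are soft $(F,\e/2)$-blocks $\p_i\colon D_i\to A$, for $1\leq i\leq m$, with
\[
\frac1m\sum_i\tau(\p_i(1))>1-\e/4\qquad(\tau\in T(A)).
\]
Let $b_{i,x}\in D_i$ be the associated elements. By (a) and (b), the projections of Proposition \ref{prop:gamma} lift to orthogonal positive contractions $\tilde c_i\in A_\omega\cap A'$. Define a c.p.c.\ order zero map $\p\colon\bigoplus D_i\to A_\omega$ by $\p((b_i)_i)=\sum\tilde c_i\p_i(b_i)$. The $\tilde c_i$ are orthogonal and commute with $A$, so
\[
\|x\p(1)-\p((b_{i,x})_i)\|\leq\max_i\|x\p_i(1)-\p_i(b_{i,x})\|<\e/2\qquad(x\in F).
\]
Also $\tau(\p(1))=\frac1m\sum\tau(\p_i(1))>1-\e/4$ for every $\tau\in T_\omega$.

Represent $\p$ by a sequence of c.p.c.\ order zero maps into $A$. Then $\omega$-almost every term $\psi$ is a soft $(F,\e/2)$-block with $\tau(\psi(1))>1-\e/3$ for all $\tau\in T(A)$. Lemma \ref{lem:hard} turns it into the required block.

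Finally, let $a\in A_+$ be nonzero, and choose a nonzero projection $e\in\overline{aAa}$. By simplicity, $\min_\tau\tau(e)>0$. If $\e$ is below this minimum, then comparison gives $1-p\precsim e$.
\end{proof}

\section{The exact case}
\label{sec:exact}

Uniformly locally finite dimensional traces are quasidiagonal. So Theorem \ref{thm:exact} follows from Theorem \ref{thm:char}, Proposition \ref{prop:main} and the next statement. This statement is contained in the theorem of Moradi and Amini \cite{MA}, by Lemma \ref{lem:lfd}. We give a short proof, modelled on the use of property (SI) by Matui and Sato \cite{MS}. It does not need real rank zero.

\begin{prop}
If $A$ is exact, then every extreme quasidiagonal trace $\tau$ has large blocks.
\end{prop}

\begin{proof}
The II$_1$-factor $M=M_\tau$ is hyperfinite \cite[Theorems 3.2.2 and 4.3.3]{memoir}. Let $F$ be a finite self-adjoint set of contractions, and put $G=\{1\}\cup F\cup\{x^*x:x\in F\}$. Fix an integer $l\geq2$ and a small $\eta>0$.

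\emph{Step 1: the matrix model.} Let $\theta_n\colon A\to M_{k_n}$ witness quasidiagonality. Embed $M_{k_n}\otimes M_l$ unitally in $M$, regard $\theta_n$ as a map into $M_{k_n}\otimes1$, and put $q_n=1\otimes(1-e_{11})$. We obtain a unital $*$-homomorphism $\theta\colon A\to M_\omega$ and a projection $q\in M_\omega$ commuting with $\theta(A)$.

Let $J=J_{\{\tau\}}\subset M_\omega$. Modulo $J$, the map $\theta$ extends to an embedding of $M$ into its tracial ultrapower. By hyperfiniteness this is unitarily conjugate to the constant embedding. After conjugating the matrix algebras, we may therefore assume that $\theta(a)-a\in J$ for all $a\in A$. Then $q$ commutes with $M$ modulo $J$. By uniqueness of the trace on $M$,
\[
\lim_\omega\tau((1-q_n)y)=\tau(y)/l\qquad(y\in M).
\]
By (b) there is a positive contraction $c\in J$, commuting with $A$, $\theta(A)$ and $q$, such that $(1-c)(\theta(a)-a)=0$ for $a\in A$. We can represent $c$ by positive contractions $c_n$ with $\lim_\omega\tau(\supp c_n)=0$.

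\emph{Step 2: factoring through a fixed matrix algebra.} By exactness, a faithful unital representation $A\subset B(H)$ is nuclear \cite[Theorem 3.9.1]{BO}. So there are u.c.p.\ maps $\alpha\colon A\to M_d$ and $\beta\colon M_d\to B(H)$ with $\|\beta\alpha(a)-a\|<\eta$ for $a\in G$. Extend $\theta_n$ to $B(H)$ by Arveson's theorem and compose with $\beta$. This gives u.c.p.\ maps $\beta_n\colon M_d\to M_{k_n}\otimes1$ with
\[
\|\beta_n\alpha(a)-\theta_n(a)\|<\eta\qquad(a\in G).
\]
It is essential that $d$ does not depend on $n$.

We claim that there are a nonzero projection $e\in M$ and $w_1,\dots,w_d\in Me$ with
\begin{equation}\label{eq:excise}
\|(w_i^*aw_j)_{i,j}-\alpha(a)\otimes e\|<\eta\qquad(a\in G).
\end{equation}
Let $\sigma$ be a pure state of $A$. Its GNS representation contains no nonzero compact operator. By the matricial form of Glimm's lemma \cite[Section 1.7]{BO} and cyclicity, there are $a_1,\dots,a_d\in A$ such that the matrix $(\sigma(a_i^*aa_j))_{i,j}$ is within $\eta/2$ of $\alpha(a)$ for $a\in G$. By excision \cite{AAP}, there is $h\in A_+$ of norm one with $\|hbh-\sigma(b)h^2\|$ as small as we like for the finitely many elements $b=a_i^*aa_j$. Then $e=\chi_{[1/2,1]}(h)$ and $w_i=a_ie$ satisfy \eqref{eq:excise}.

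\emph{Step 3: making room outside $q$.} Put $x_n=\sum_iw_i^*q_nw_i\in eMe$. Since $q$ commutes with the $w_i$ modulo $J$, the numbers
\[
\delta_n=\tau(x_n(1-q_n))^{1/2}+1/n
\]
tend to $0$ along $\omega$. Let $e_n\leq e$ be the spectral projection of $x_n$ in $eMe$ for $[0,\delta_n]$. Then $\|q_nw_ie_n\|^2\leq\delta_n$. From $e-e_n\leq x_n/\delta_n$ we get $\tau((e-e_n)(1-q_n))\leq\delta_n$. Hence $\lim_\omega\tau(e_n)\geq\tau(e)/l>0$.

\emph{Step 4: absorbing the error.} Consider the c.p.c.\ maps
\[
\psi_n\colon M_d\to M,\qquad\psi_n(b)=c_n^{1/2}q_n\beta_n(b)c_n^{1/2}.
\]
The positive matrix $(\psi_n(e_{ij}))_{i,j}$ is supported under $1\otimes\supp c_n$. For $\omega$-almost all $n$ we have $d\,\tau(\supp c_n)\leq\tau(e_n)$, so this support is subequivalent to $e_{11}\otimes e_n$ in the factor $M_d\otimes M$. Hence $\psi_n(e_{ij})=y_{i,n}^*y_{j,n}$ for some $y_{i,n}\in e_nM$. Note that $\sum_iy_{i,n}^*y_{i,n}=\psi_n(1)\leq1$.

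Let $W\in M_\omega$ be represented by $W_n=\sum_iw_iy_{i,n}$. Step 3 gives $qW=0$. By \eqref{eq:excise}, $\|W_n^*aW_n-\psi_n(\alpha(a))\|\leq\eta$ for $a\in G$, so
\[
\|W^*aW-cq\theta(a)\|\leq2\eta\qquad(a\in G).
\]
Put $V=(1-c)^{1/2}q+W$. For $a\in A$ we have $a(1-c)^{1/2}q=q(1-c)^{1/2}\theta(a)$, so the cross terms in $V^*aV$ vanish. Thus
\[
\|V^*aV-q\theta(a)\|\leq2\eta\qquad(a\in G).
\]
In particular, $qV^*Vq$ is invertible in $qM_\omega q$. The partial isometry $U=Vq(qV^*Vq)^{-1/2}$ satisfies $U^*U=q$ and $\|U^*aU-q\theta(a)\|=O(\eta)$ for $a\in G$, with an absolute constant. Expanding $(xU-U\theta(x))^*(xU-U\theta(x))$ gives
\[
\|xU-U\theta(x)\|=O(\eta^{1/2})\qquad(x\in F).
\]
Represent $U$ by partial isometries $U_n$ with $U_n^*U_n=q_n$. For $\omega$-almost all $n$, the algebra $U_n(M_{k_n}\otimes1)U_n^*$ is an $(F,O(\eta^{1/2}))$-block, and its unit has trace $1-1/l$. As $\eta$ and $l$ were arbitrary, $\tau$ has large blocks.
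\end{proof}

\end{document}
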